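# Streaming Algorithms for Support-Aware Learning of Arbitrary Model Classes

Claude

*Autonomous unpublished manuscript*

## Abstract

A data stream is often summarized by a small model that predicts the frequency of each item. The support-aware error of such a model is its $L1$ error on the items that actually occur. Chen, Indyk and Wagner showed how to approximately minimize this error in small space for one-dimensional histograms, which they proposed as a substitute for neural networks.

We solve the problem for arbitrary model classes, including neural networks. Up to logarithmic factors, we determine its worst-case space complexity for every number of passes. For any class of pseudo-dimension $d$ over a domain of size $n$, two passes over an insertion-only stream and $\tilde O(d/\epsilon^2)$ bits suffice to match the best model up to error $\epsilon$. This is optimal, and a single pass needs $\Omega(\sqrt{nd})$ bits. With deletions, the complexity of $r$ passes for constant $\epsilon$ is $\tilde\Theta(d\,(n/d)^{1/(r+1)})$. Thus polylogarithmic space is reached after two passes without deletions, but only after $\Theta(\log n/\log\log n)$ passes with them.

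## 1 Introduction

One way to summarize a massive data set is to fit a small model that predicts how often each item occurs. Databases use histograms for this purpose, and learning-augmented sketches use neural networks (Hsu et al., 2019; Du et al., 2021). Let $P=(p_1,\dots,p_n)$ be the empirical distribution of the data over $[n]$. When a model $f$ is queried only on items that appear in the data, its quality is measured by the *support-aware $L1$ error*
$$err_P(f)=\sum_{i\in \mathrm{supp}(P)}|p_i-f(i)|.$$

Chen, Indyk and Wagner (2022) studied this error for $k$-piece histograms in data streams. For constant $k$ and constant additive error $\epsilon$, they showed that one pass takes $\tilde\Theta(\sqrt n)$ space. With two passes, $\tilde O(k/\epsilon^3)$ space is enough. Part of their motivation was to replace neural networks by models that can be fitted in a stream. This leaves the underlying question open: *which models can be fitted in a stream, and in how many passes?*

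The difficulty is that a model may predict large masses on a tiny set of rare items. Such a set is missed both by sampling from $P$ and by sampling from the support, yet it can dominate the error. For histograms, one can cut the domain into light intervals, on most of which the best model is constant. A general class admits no such partition.

### 1.1 Our results

We consider any class $\mathcal F$ of pseudo-dimension $d$. For example, $d=O(k)$ for $k$-histograms, $d=\tilde O(kq)$ for histograms with $k$ boxes in $q$ dimensions, and $d=O(wL\log w)$ for ReLU networks with $w$ weights and $L$ layers (Bartlett et al., 2019). The algorithm must finish with a summary that defines a predictor $h$ with $err_P(h)\le\inf_{f\in\mathcal F}err_P(f)+\epsilon$.

- **Two passes suffice for every class.** On insertion-only streams, two passes and $\tilde O(d/\epsilon^2)$ bits are enough (Theorem 4.1). Additional passes do not improve the dependence on $d$ or $\epsilon$, and one pass needs $\Omega(\sqrt{nd})$ bits (Theorem 4.5).
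- **With deletions, every pass matters.** On strict turnstile streams, $r$ passes and $\tilde O(\epsilon^{-4}d\,(n/d)^{1/(r+1)})$ bits suffice (Theorem 5.1). For constant $\epsilon$ we prove a matching lower bound for every $r$ (Theorem 5.2). So in this model the exponential gain from a second pass, which Chen et al. found for histograms, does not extend to general classes.
- **The predictor must be allowed to leave the class.** Requiring $h\in\mathcal F$ forces $\Omega(n/r)$ bits, even for $d=1$ (Theorem 3.1).

The table gives the resulting space complexity for the worst class of pseudo-dimension $d$. Here $\epsilon$ is a small constant, $r\le\log n$, and $C\log^2 n\le d\le n/C$ for a large constant $C$.

| | one pass | $r\ge 2$ passes |
|---|---|---|
| insertion-only | $\tilde\Theta(\sqrt{nd})$ | $\tilde\Theta(d)$ |
| strict turnstile | $\tilde\Theta(\sqrt{nd})$ | $\tilde\Theta\big(d\,(n/d)^{1/(r+1)}\big)$ |

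These results concern space. The algorithms enumerate a discretization of $\mathcal F$, so their running time is exponential in $d$. The turnstile lower bound uses a randomly constructed class and streams of length $n^{O(r)}$. We do not determine the optimal dependence on $\epsilon$ for one pass or with deletions.

### 1.2 Related work

To our knowledge, Chen et al. (2022) give the only previous streaming guarantees for support-aware error. Our lower bounds use their idea of mixing heavy items ("elephants") with light ones ("mice"). Three other lines of work are relevant.

- **Learning with little memory.** Boosting learns realizable classification problems in logarithmically many rounds or passes (Balcan et al., 2012; Chen, Papadimitriou and Peng, 2022). The latter paper and Kane et al. (2019) also separate proper from improper learning. Braverman et al. (2018) estimate the support size inside every set of a family. Their space bound depends on a parameter that can equal $n$ at VC dimension one, so we must avoid evaluating every model.
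- **Online learning and abstention.** Goldwasser et al. (2020) and Goel et al. (2023) balance a cost on random points against a cost on adversarial ones, and our problem has a similar asymmetry. Our two-pass algorithm uses multiplicative weights (Littlestone and Warmuth, 1994), with a potential in the spirit of online set cover (Alon et al., 2003). It also uses a union bound over computation paths (Ben-Eliezer et al., 2020). The main new ingredient is its rule for evicting samples.
- **Turnstile algorithms and linear sketches.** Li et al. (2014) and Ai et al. (2016) reduce turnstile algorithms to linear sketches, using extremely long streams. Khanna et al. (2025) use this approach for diameter, a problem that depends only on the support. Jiang et al. (2026) give a reduction for streams of polynomial length. We take from Hosseini et al. (2019) the idea of sharing the input among many players and applying Fourier analysis. The multi-pass statement that we need is proved in Appendix B.

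## 2 Preliminaries

**Setting: empirical distribution of a stream.** The stream consists of unit insertions and deletions of items of $[n]$. In the *strict turnstile* model no count is ever negative. In the *insertion-only* model there are no deletions. The final counts are $m_i$, their sum is $m>0$, and $p_i=m_i/m$. We let $M$ be a known, sufficiently large upper bound on $n$, on $1/\epsilon$ and on the stream length. Tildes hide powers of $\log M$, and $C$ denotes a sufficiently large constant.

**Goal: competing with a class.** Let $\mathcal F$ be a class of functions $[n]\to[0,1]$. Its *pseudo-dimension* is the VC dimension of the sets $\{(i,y):y\le f(i)\}$, $f\in\mathcal F$. It is at most $\log_2|\mathcal F|$. We assume that it is at most $d$, where $1\le d\le n$. An algorithm *$\epsilon$-learns* $\mathcal F$ if, on every stream, with probability at least $2/3$, its final state defines a function $h:[n]\to[0,1]$ with
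$$err_P(h)\le \mathrm{opt}+\epsilon,\qquad \mathrm{opt}=\inf_{f\in\mathcal F}err_P(f).$$

**Space.** Since $\mathcal F$ is arbitrary, we use the usual nonuniform model. Once its random string is fixed, an algorithm with space $s\ge1$ is an automaton with $2^s$ states. In particular, it has at most $2^s$ possible outputs.

Our lower bounds allow free access to the random string. Our algorithms are described with such access and succeed with probability $0.9$. The argument of Newman (1991) removes the assumption. There are at most $(2n+1)^M$ streams, so by Hoeffding's inequality there is a fixed list of $O(M\log n)$ strings of which at least $2/3$ succeed on each stream. It suffices to store a random index into this list, which takes $O(\log M)$ bits.

**From functions to sets.** Take an integer $W\in[M^{10},M^{11}]$ and the grid $\Omega=[n]\times[W]$. We call $\{i\}\times[W]$ the *column* of $i$. Let $c_f=\{(i,j):j/W\le f(i)\}$, and define $c_P$ in the same way. Put
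$$\mathcal C=\{c_f:f\in\mathcal F\}\cup\{\emptyset\}.$$
By the Sauer–Shelah lemma we can fix $D=\Theta(d\log M)$ with $|\mathcal C|\le e^D$ and $D\ge10\ln M$.

Let $U=\mathrm{supp}(P)\times[W]$. For $E\subseteq\Omega$ define
$$\mu(E)=\frac{|E\cap c_P|}{W},\qquad \nu(E)=\frac{|E\cap U|}{W},\qquad G(E)=2\mu(E)-\nu(E).$$
We call $G(E)$ the *gain* of $E$. It is additive over disjoint sets. Note that $\mu(\Omega)\le1$, whereas $\nu(\Omega)$ can be as large as $n$. Let $h_E(i)$ be the fraction of column $i$ that lies in $E$.

**Lemma 2.1.** *If $G(E)\ge\max_{c\in\mathcal C}G(c)-\delta$, then $err_P(h_E)\le\mathrm{opt}+\delta+\epsilon$.*

*Proof.* Every set $E$ satisfies $\nu(E\triangle c_P)=\mu(\Omega)-G(E)$. Comparing column by column gives
$$err_P(h_E)\le\nu(E\triangle c_P)+n/W,\qquad \nu(c_f\triangle c_P)\le err_P(f)+n/W.$$
Finally, $2n/W\le\epsilon$. ∎

**Sampling.** A *rate-$\lambda$ sample* of a subset of $\Omega$ contains each of its points independently with probability $\lambda/W$. For turnstile streams we use three standard tools.

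**Fact 2.2.** *Each of the following can be done in one pass over a strict turnstile stream, with failure probability $M^{-C}$.*

*(a) In $\tilde O(1/\phi)$ space, find a set $Z$ with $\{i:p_i\ge\phi\}\subseteq Z\subseteq\{i:p_i\ge\phi/2\}$ (Cormode and Muthukrishnan, 2005).*

*(b) In $\tilde O(s)$ space, recover the counts on a given set of items, provided that at most $s$ of them are nonzero (sparse recovery; see Jowhari et al., 2011).*

*(c) In $\tilde O(1/\epsilon)$ space, sample an item $i$ with probability $(1\pm\epsilon)p_i\pm M^{-C}$, together with an estimate $\hat p_i=(1\pm\epsilon)p_i$ (Jowhari et al., 2011, Theorem 1).*

## 3 Lower bound for proper learning

We first show why the output cannot be restricted to $\mathcal F$.

**Theorem 3.1.** *There is a class $\mathcal F$ of pseudo-dimension one such that any $r$-pass insertion-only algorithm that $\frac12$-learns $\mathcal F$ with output in $\mathcal F$ uses $\Omega(n/r)$ bits.*

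*Proof.* For $j<n$, let $f_j$ be the indicator function of $\{j,n\}$. Alice and Bob hold subsets of $[n-1]$. Each inserts the complement of their set in $[n-1]$, and Bob also inserts $100n$ copies of item $n$.

If $j$ lies in both sets, then $j\notin\mathrm{supp}(P)$ and $err_P(f_j)\le0.04$. Otherwise $err_P(f_j)\ge0.98$. Hence the output names a common element whenever one exists, and the players can check it. This solves Set Disjointness with $2rs+O(\log n)$ bits, whereas $\Omega(n)$ are necessary (Kalyanasundaram and Schnitger, 1992). ∎

## 4 Two-Pass Algorithm for Insertion-Only Streams

**Theorem 4.1.** *Every class of pseudo-dimension $d$ can be $\epsilon$-learned in two passes over an insertion-only stream with $O(d\epsilon^{-2}\log^3M)$ bits.*

The first pass samples from $\mu$. In the second pass we would like to sample $U$ at rate about $D/\epsilon^2$, but that sample is too large. We therefore keep it only inside a region $R$, which shrinks whenever memory fills up. Since $R$ never grows, no discarded point is needed again. We will ensure that $\nu(R)=O(1)$ and that *every* $c\in\mathcal C$ has gain $O(\epsilon)$ outside $R$. It then suffices to choose the best set of the form $c\cap R$.

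To decide what to evict, we maintain weights $w(c)$ for $c\in\mathcal C$, and write
$$\Phi=\sum_c w(c),\qquad q(x)=\frac1\Phi\sum_{c\ni x}w(c).$$
A point $x$ is evicted with probability proportional to $1/q(x)$. Its effect on $\Phi$ is proportional to $q(x)$, so the two factors cancel. The drift of $\Phi$ then depends only on the total measures of $R$.

Let $U_t$ be the union of the columns of the items seen up to time $t$, and let $\nu_t(E)=|E\cap U_t|/W$. Set
$$a=D/\epsilon,\qquad \ell=\lceil 8a/\epsilon\rceil,\qquad \lambda=C\ell\log M,\qquad K=\lceil100|\Omega|^2/\epsilon\rceil .$$

> **Algorithm 1: Two-Pass Algorithm**
>
> **First pass.** Compute $m$ and set $W=mM^{10}$. Obtain independent samples $A,A'$ of $c_P$, at rates $a$ and $\lambda$.
>
> **Second pass.** The random string specifies independent samples $B,B',T$ of $\Omega$, at rates $a/4,\lambda,\lambda$. It also specifies independent uniform *probes* $(x_k,u_k)\in\Omega\times[0,1]$ for $k\le K$.
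>
> Start with $R=\Omega$, $w\equiv1$ and an empty log. At all times store $(B\cup B'\cup T)\cap R\cap U_t$. After update $t$, perform steps while $|T\cap R\cap U_t|>12\lambda$. The $k$-th step of the pass is as follows.
>
> 1. *Forced step.* If some $x\in R$ has $q(x)\le\epsilon$, remove the first such $x$ from $R$, and set $\chi=1+\mathbf 1[x\in A]$.
> 2. *Random step.* Otherwise let $x=x_k$. If $x\in R$ and $u_k\le\epsilon/q(x)$, remove $x$ from $R$, and set $\chi=(1+\mathbf 1[x\in A])\,(1-\frac12\mathbf 1[x\in B\cap U_t])$.
> 3. If a point $x$ was removed, multiply $w(c)$ by $\chi$ for every $c\ni x$. If also $\chi\ne1$, append $(k,\chi)$ to the log.
>
> Abort if more than $K$ steps or more than $\ell$ log entries are needed.
>
> **Output.** Return $h_{c\cap R}$ for the $c\in\mathcal C$ that maximizes $2|A'\cap c\cap R|-|B'\cap U\cap c\cap R|$.

The region $R$ and the weights are not stored explicitly. They are determined by the probes, the step counter and the log, by replaying the steps.

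The first pass uses the sampling method of Alon, Matias and Szegedy (1999). Choose a uniform position of the stream, say with item $i$, and count the occurrences $j$ of $i$ from that position on. Then $(i,j)$ is uniform among the pairs with $1\le j\le m_i$. A uniform height in $((j-1)W/m,\,jW/m]$ now gives a uniform point of $c_P$. A Poisson number of such points, with mean $-W\ln(1-\lambda/W)\le2\lambda$, forms a rate-$\lambda$ sample, and likewise for rate $a$. So $O(\lambda)$ reservoirs suffice, except with negligible probability.

**Lemma 4.2.** *With probability at least $0.98$, we have $|A|\le2a$ and the algorithm does not abort.*

*Proof.* The Chernoff bound gives $|A|\le2a$ with probability $0.99$. In that case at most $2a$ steps have $\chi=2$, and each of them at most doubles $\Phi$. A step with $\chi=1/2$ has $q(x)>\epsilon$, so it multiplies $\Phi$ by at most $1-\epsilon/2$. Initially $\Phi\le e^D$, and always $\Phi\ge w(\emptyset)=1$. Thus the log has at most $2a+2(D+2a)/\epsilon\le\ell$ entries.

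Each step removes a point with conditional probability at least $\epsilon/|\Omega|$. The expected number of steps is therefore at most $|\Omega|^2/\epsilon$, and Markov's inequality finishes the proof. ∎

**Lemma 4.3.** *With probability at least $0.99$, every step begins with $\nu_t(R)\ge8$, we always have $\nu_t(R)\le17$, and $O(\lambda)$ points are stored at any time.*

*Proof.* Fix the probes. Counting values of the step counter and possible logs, there are at most $M(K+1)(2K+1)^\ell=e^{O(\ell\log M)}$ candidates for the pair $(t,R)$. This family does not depend on $B,B',T$. By the Chernoff bound, each candidate has the following properties, except with probability $e^{-\Omega(\lambda)}$.

- If $\nu_t(R)<8$, then $|T\cap R\cap U_t|\le12\lambda$.
- If $\nu_t(R)>16$, then $|T\cap R\cap U_t|>12\lambda$.
- If $\nu_t(R)\le17$, then $|(B\cup B'\cup T)\cap R\cap U_t|\le100\lambda$.

Take a union bound. The loop then runs only while $\nu_t(R)\ge8$, and it ends with $\nu_t(R)\le16$. The next update increases this quantity by at most $1$. ∎

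**Lemma 4.4.** *With probability at least $0.95$, the events of Lemmas 4.2 and 4.3 hold, and the final region satisfies $G(c\setminus R)\le20\epsilon$ for all $c\in\mathcal C$.*

*Proof.* Reveal $T$ at the start and the probes one at a time. Reveal whether a point belongs to $A$ and to $B$ only when it is removed. This information determines the steps. Hence, conditioned on the past and on the removal of $x$, the events $x\in A$ and $x\in B\cap U_t$ are independent. Their probabilities are $a\mu(x)$ and $\frac a4\nu_t(x)$.

*The total weight stays small.* Removing $x$ multiplies $\Phi$ by $1+q(x)(\chi-1)$. In a random step, $\mathbb E[\chi]-1\le a\mu(x)-\frac a8\nu_t(x)$. The expected relative change of $\Phi$ in such a step is therefore at most
$$\sum_{x\in R}\frac{\epsilon}{|\Omega|\,q(x)}\cdot q(x)\Big(a\mu(x)-\frac a8\nu_t(x)\Big)=\frac{\epsilon a}{|\Omega|}\Big(\mu(R)-\frac{\nu_t(R)}8\Big).$$
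This is nonpositive when $\nu_t(R)\ge8$. A forced step changes $\Phi$ only if $x\in A$, and then by a factor of at most $1+\epsilon$.

Let $J$ count the forced removals of points of $A$. Then $\Phi/(1+\epsilon)^J$, stopped before the first step with $\nu_t(R)<8$, is a nonnegative supermartingale. With probability $0.99$ its final value is at most $100e^D$. On the events of Lemmas 4.2 and 4.3 it is never stopped early, and $J\le2a$. So at the end
$$\Phi\le100e^{D+2\epsilon a}=100e^{3D}.$$

*A set that loses gain acquires weight.* In either kind of step,
$$\mathbb E[1/\chi]\le\Big(1-\frac a2\mu(x)\Big)\Big(1+\frac a4\nu(x)\Big)\le e^{-\frac a4G(\{x\})}.$$
Consequently $e^{\frac a4G(c\setminus R)}/w(c)$ is a supermartingale starting at $1$, for each $c$. With probability $0.99$, the final values of these supermartingales sum to at most $100e^D$.

Combining the two bounds with $w(c)\le\Phi$ gives $e^{\frac a4G(c\setminus R)}\le10^4e^{4D}\le e^{5D}$ for every $c$. Hence $G(c\setminus R)\le20D/a=20\epsilon$. ∎

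*Proof of Theorem 4.1.* Assume the event of Lemma 4.4. The region $R$ is independent of $A'$ and $B'$. For any fixed $R$ with $\nu(R)\le17$, Bernstein's inequality shows that
$$\big(2|A'\cap c\cap R|-|B'\cap U\cap c\cap R|\big)/\lambda$$
is within $\epsilon$ of $G(c\cap R)$, except with probability $e^{-\Omega(\epsilon^2\lambda)}$. With probability $0.99$ this holds for all $c\in\mathcal C$.

Since $G(c\cap R)=G(c)-G(c\setminus R)$, the chosen set has gain at least $\max_cG(c)-22\epsilon$. Apply Lemma 2.1 and rescale $\epsilon$.

The state consists of $O(\lambda)$ points and log entries, each of $O(\log M)$ bits. We enforce this bound by failing on overflow, an event already covered by Lemma 4.3. The total is $O(d\epsilon^{-2}\log^3M)$ bits. ∎

**Lower bounds.** Both the number of passes and the space in Theorem 4.1 are optimal, the latter up to logarithmic factors. The proof is in Appendix A.

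**Theorem 4.5.** *In each of the following cases there is a class of pseudo-dimension at most $d$ for which the stated bound holds on insertion-only streams of length $n^{O(1)}$.*

*(a) If $d\le n/4$, then $0.01$-learning in one pass requires $\Omega(\sqrt{nd})$ bits.*

*(b) If $\epsilon\le1/800$ and $n\ge Cd/\epsilon^4$, then $\epsilon$-learning in $r$ passes requires $\Omega(d/(r\epsilon^2))$ bits.*

## 5 Multi-Pass Algorithm for Turnstile Streams

With deletions, the items that caused Algorithm 1 to give up a region may later disappear. We therefore shrink the region only between passes.

**Theorem 5.1.** *For $1\le r\le\log n$, every class of pseudo-dimension $d$ can be $\epsilon$-learned in $r$ passes over a strict turnstile stream with $\tilde O(\epsilon^{-4}d\,(n/d)^{1/(r+1)})$ bits.*

Set $W=M^{10}$ and
$$\beta=(n/d)^{1/(r+1)},\qquad \eta=\epsilon/r,\qquad V_t=8\beta^{r-t}/\eta .$$
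The initial region is $R_0=\{(i,j):j/W\le1/(d\beta)\}$.

> **Algorithm 2: $r$-Pass Algorithm**
>
> **During the first pass, in parallel with the work below.** Find $Z$ by Fact 2.2(a) with $\phi=1/(d\beta)$, and let $R^+=(Z\times[W])\setminus R_0$. Draw $CDr^2/\epsilon^3$ independent items by Fact 2.2(c). Give each a uniform height in $(0,\hat p_i]$, rounded to the grid. Let $\hat\mu$ be the empirical distribution of these points.
>
> **Pass $t<r$.**
>
> 1. Sample $R_{t-1}\cap U$ at rate $CD/(\eta V_t)$. Call $c\in\mathcal C$ *plausible* if it contains at most $CD/2$ sampled points.
> 2. Start with $R_t=\emptyset$. While some plausible $c$ has $\hat\mu((c\cap R_{t-1})\setminus R_t)>\eta$, add $c\cap R_{t-1}$ to $R_t$.
>
> **Pass $r$.** Sample $R_{r-1}\cap U$ at rate $CD/\epsilon^2$, which gives an estimate $\hat\nu$ of $\nu$ on $R_{r-1}$. On $R^+\subseteq U$, let $\hat\nu=\nu$.
>
> **Output.** Among the sets $E=c\cap(R_{r-1}\cup R^+)$ with $c\in\mathcal C$, choose one that maximizes $2\hat\mu(E)-\hat\nu(E)$. Return $h_E$.

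To sample $R_{t-1}\cap U$, we first sample $R_{t-1}$ using the random string. We then apply Fact 2.2(b) to the items whose columns contain a sampled point.

*Proof of Theorem 5.1.* Let $c^*$ maximize the gain. Since $G(c^*)\ge G(\emptyset)=0$, we have $\nu(c^*)\le2$.

Each greedy loop adds at most $1/\eta$ sets, so all the regions together are described by $r/\eta$ members of $\mathcal C$. Given $Z$, the sets on which we evaluate $\hat\mu$ therefore belong to a fixed family of size $e^{O(Dr^2/\epsilon)}$. The law of each sampled point differs from $\mu$ by $O(\epsilon)$ on every set. By Hoeffding's inequality, with high probability $|\hat\mu-\mu|=O(\epsilon)$ on the whole family.

Next, $\nu(R_0)\le n/(d\beta)=\beta^r\le V_0$. In pass $t<r$, the set $c^*$ contains at most $CD/4$ sampled points in expectation, because $\eta V_t\ge8$. A set with $\nu(c\cap R_{t-1})>\eta V_t$ contains more than $CD$ in expectation. By the Chernoff bound, with high probability $c^*$ is plausible and no such set is. It follows that
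$$\nu(R_t)\le V_t,\qquad \hat\mu((c^*\cap R_{t-1})\setminus R_t)\le\eta .$$
Summing over $t$ gives $\mu((c^*\cap R_0)\setminus R_{r-1})=O(\epsilon)$. Since $c_P\subseteq R_0\cup R^+$, we obtain
$$G(c^*\cap(R_{r-1}\cup R^+))\ge G(c^*)-O(\epsilon).$$

In the last pass, with high probability, each value $\nu(c\cap R_{r-1})\le4$ is estimated to within $\epsilon$, and each larger value has estimate at least $3$. Sets of the second kind have negative estimated gain, so they lose to $\emptyset$. The chosen set thus has gain at least $G(c^*)-O(\epsilon)$. Apply Lemma 2.1 and rescale $\epsilon$.

Obtaining $\hat\mu$ takes $\tilde O(dr^2/\epsilon^4)$ bits. The sample in pass $t<r$ has size $O(D\beta/\eta)$, and the last sample has size $O(D\beta/(\eta\epsilon^2))$. These terms dominate the cost of $Z$ and of the regions. ∎

**Lower bound.** Algorithm 2 shrinks the region by a factor of $\beta$ per pass. The next theorem, proved in Appendix B, shows that this is the best possible rate.

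**Theorem 5.2.** *Let $r\ge1$, $d\ge Cr\log n$ and $(n/d)^{1/(r+1)}\ge Cr$. There is a class $\mathcal F$ with $|\mathcal F|\le2^d$ such that any $r$-pass algorithm that $\frac1{20}$-learns $\mathcal F$ on strict turnstile streams of length $n^{O(r)}$ uses*
$$\Omega\!\left(\frac{d\,(n/d)^{1/(r+1)}}{r^7\log^2n}\right)\ \text{bits.}$$

When $(n/d)^{1/(r+1)}<Cr$, Theorem 4.5(b) already matches Theorem 5.1 up to logarithmic factors. This completes the table in Section 1.1.

## A Proof of insertion-only lower bounds

Throughout the appendices, $c$ denotes a sufficiently small positive constant. For a vector $\tilde P$, write
$$\widetilde{err}(h)=\sum_{i\in\mathrm{supp}(P)}|\tilde P(i)-h(i)|.$$
This differs from $err_P(h)$ by at most $\|P-\tilde P\|_1$. In both proofs of this appendix we fix the algorithm's random string, keeping success probability $2/3$ over the hard distribution.

### A.1 Proof of Theorem 4.5(a)

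**The reduction.** Let $t=\lfloor\sqrt{n/4d}\rfloor$, and suppose that $s\le c\,dt$. Form $d$ groups, each with $t$ chunks of $4t$ items. A function in $\mathcal F$ equals $u=1/(dt)$ on at most one chunk per group and vanishes elsewhere. No two points from one group are shattered, so the pseudo-dimension is at most $d$.

Alice has uniform bits $a_{g,j}$. She inserts every item of chunk $(g,j)$ once if $a_{g,j}=1$. Bob has independent uniform indices $j_1,\dots,j_d$, and we write $a_g=a_{g,j_g}$. He picks a uniform set $E$ of $dt$ items from his chunks $(g,j_g)$ and inserts each of them $1000n$ times. Let $\tilde P$ be uniform on $E$. Then $\|P-\tilde P\|_1\le0.002$.

**Analysis.** Cap the output $h$ at $u$, which does not increase $\widetilde{err}$. Let $\varphi_g$ be the mean of $h/u$ on chunk $(g,j_g)$. For a fixed $h$,
$$\mathbb E_E\,\widetilde{err}(h)\ge\frac1d\sum_g(1-\varphi_g+3a_g\varphi_g)\ge\frac1d\sum_g\big(a_g+|\varphi_g-(1-a_g)|\big).$$
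Let $f\in\mathcal F$ select those of Bob's chunks that have $a_g=0$. It satisfies $\mathbb E_E\,\widetilde{err}(f)=\frac1d\sum_ga_g$.

Apply Hoeffding's inequality for sampling without replacement. With probability $0.99$, $\widetilde{err}$ is within $0.01$ of its expectation for $f$ and for all $2^s$ possible outputs. If the algorithm also succeeds, then
$$\frac1d\sum_g|\varphi_g-(1-a_g)|<0.04,$$
so rounding $1-\varphi_g$ recovers $92\%$ of the bits $a_g$.

Bob thus predicts a uniformly chosen one of Alice's $dt$ bits with probability at least $0.65\cdot0.92>0.59$. The standard lower bound for Indexing gives $s=\Omega(dt)=\Omega(\sqrt{nd})$. ∎

### A.2 Proof of Theorem 4.5(b)

We use the following inequality of Hadar et al. (2019).

**Fact A.1.** *Suppose that Alice and Bob hold the two sides of a sequence of i.i.d. pairs of uniform signs with correlation $\rho$. They run an interactive protocol of $L$ bits, possibly with private randomness. The law $\Pi_\rho$ of the transcript satisfies $D_{KL}(\Pi_\rho\|\Pi_0)\le\rho^2L$.*

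**The reduction.** Discard items so that $d$ divides $n$, and split $[n]$ into $d$ equal blocks. Suppose that $s\le d/\epsilon^2$. Put $\rho=800\epsilon$ and $m_0=4n/3$. The class consists of the $2^d$ functions that are constant on each block, with value $1/m_0$ or $2/m_0$.

Draw uniform signs $\sigma_1,\dots,\sigma_d$. For each item in block $g$, the players independently receive uniform signs with correlation $\sigma_g\rho$. A player inserts the item with probability $1$ if their sign is positive, and with probability $1/3$ otherwise. Then
$$\Pr[m_i=2]=\frac{4+\sigma_g\rho}9,\qquad \Pr[m_i=1]=\frac{4-2\sigma_g\rho}9,\qquad \mathbb E\,m=m_0 .$$

**Analysis.** Take $\tilde P(i)=m_i/m_0$. Clip $h$ to $[1/m_0,2/m_0]$, which does not increase $\widetilde{err}$, and write $h(i)=(3+v_i)/(2m_0)$. Let $\bar v_g\in[-1,1]$ be the mean of $v$ on block $g$. For fixed $h$ and $\sigma$, the expectation of $\widetilde{err}(h)$ exceeds that of the class member with $v=\sigma$ by exactly
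$$\frac{\rho}{8d}\sum_g(1-\sigma_g\bar v_g).$$

Since $n\ge Cd/\epsilon^4$, Hoeffding's inequality shows that the following hold together with probability $0.99$. First, $\|P-\tilde P\|_1\le\epsilon$. Second, $\widetilde{err}$ is within $\epsilon$ of its expectation for that class member and for all $2^s$ outputs.

If the algorithm also succeeds, the displayed quantity is at most $5\epsilon$. Then $\bar v_g$ has sign $\sigma_g$ for $95\%$ of the blocks. So a random $\sigma_g$ is recovered with probability at least $0.61$. By Fano's inequality, the transcript $\Pi$ of the simulation has $I(\sigma;\Pi)=\Omega(d)$.

On the other hand, for each fixed $\sigma$ we can flip Bob's signs on the negative blocks and apply Fact A.1. Flipping does not change the law of independent inputs, so the reference law $\Pi_0$ is the same for all $\sigma$. Therefore
$$I(\sigma;\Pi)\le\mathbb E_\sigma D_{KL}\big((\Pi\mid\sigma)\,\|\,\Pi_0\big)\le2\rho^2rs,$$
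and $s=\Omega(d/(r\epsilon^2))$. ∎

## B Proof of turnstile lower bound

The mice in the hard instance form $r+1$ levels, each $b$ times smaller than the one before. A good predictor must locate all the levels. We show that each level hides the later ones until it has been identified, so $r$ passes miss the last level.

The obstacle is that the levels must come from a small family, which the algorithm knows in advance. There are too many algorithms to choose this family by a union bound. We therefore show that the effect of one pass is governed by a linear sketch, and we take the union bound over sketches.

### B.1 The hard instance

**Parameters.** The hypotheses of Theorem 5.2 imply that $n$ is large and that $r\le\log n$. Logarithms are to base 2. Set
$$k=\Big\lfloor\frac{d}{7(r+1)\log n}\Big\rfloor,\qquad b=\Big\lfloor\Big(\frac n{10^5k}\Big)^{\frac1{r+1}}\Big\rfloor,\qquad \eta=\frac1{100(r+1)},\qquad s=\Big\lfloor\frac{c\,kb}{r^6\log n}\Big\rfloor .$$
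It suffices to rule out space $s$, and we may assume that $s\ge1$. For levels $1\le j\le r+1$, let $n_j=b^{r+1-j}$ and $H_j=n^{3(r+1-j)}$. Also set
$$H=nH_1,\qquad Q=Hn^3,\qquad \Delta=Hn^9,$$
$$\sigma=\frac{(r+1)(rs+1)}\eta,\qquad \rho=\lceil2\sigma\rceil+3,\qquad K=\frac{\rho\log Q}{k\eta}.$$
We have $\rho=O(r^3s)$, $K=O(r^5s\log n/k)$ and $b\ge8/\eta$. So for small enough $c$,
$$\rho\le n,\qquad 2(K+2)/b\le\eta. \tag{1}$$

**The class.** Let $N_0=10^5b^r$. The set of *points* is $X=[k]\times\mathbb Z_{N_0}$. It consists of $k$ *blocks*, and we write $N=|X|$. The items are the elements of $X\times[b]$, so each point has $b$ copies, and there are at most $n$ items.

For each level $j\le r$, Lemma B.3 will supply a list $\mathcal L_j$ of at most $n^7$ tuples from $\mathbb Z_{N_0}^{n_j}$. Each entry of a uniformly random member of the list will be uniform in $\mathbb Z_{N_0}$. Let $\mathcal L_{r+1}=\mathbb Z_{N_0}$.

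A *configuration* $\kappa$ assigns a tuple $\kappa_{g,j}\in\mathcal L_j$ to every block $g$ and level $j$. We view its entries as points of block $g$. Let $z_g$ be the single entry at level $r+1$.

Define $f_\kappa$ to be $0$ on the copies of the points of $\kappa$, and $1/(kb)$ elsewhere. These functions form $\mathcal F$, and $|\mathcal F|\le n^{7k(r+1)}\le2^d$.

**The stream.** Draw $\kappa$ uniformly. Give each level-$j$ entry an independent uniform multiplicity in $[H_j]$. Let $x\in\{0,\dots,H\}^X$ be the vector of total multiplicities.

Let $t=(r+1)n^6$ and $\mathcal B=\{-\Delta,\dots,\Delta\}^X$. Draw *shares* $y_1,\dots,y_t\in\mathcal B$ uniformly, conditioned on $\sum_iy_i=x$. Independently, draw a uniform set $E$ of $kb$ items, the elephants. The stream has three parts.

1. Insert every item $t\Delta$ times.
2. For $i=1,\dots,t$, add $y_i(z)$ to every copy of every point $z$.
3. Delete every item $t\Delta$ times, and insert every elephant $1000nH$ times.

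No count is ever negative, and the length is $n^{O(r)}$. If $\tilde P$ is uniform on $E$, then $\|P-\tilde P\|_1\le0.002$.

**Fixing the elephants.** Suppose that an algorithm with space $s$ exists. For an output $h$, write $\bar h=\min(1,kb\cdot h)$. For each random string, Hoeffding's inequality and $s\le c\,kb$ show that, with probability $0.99$ over $E$, all $2^s$ outputs satisfy
$$\operatorname{mean}_E\bar h\le\operatorname{mean}_{X\times[b]}\bar h+0.01. \tag{2}$$
Fix a random string and a set $E$ for which (2) holds and the success probability is at least $0.65$.

**The protocol.** Player $i$ holds $y_i$. The players simulate the algorithm in order, and each posts its state after their part of each pass. The first and last players also supply the fixed parts of the stream.

Divide the players into $r+1$ consecutive *teams*. Divide each team into $n^3$ *groups* of $n^3$ players. The transcript consists of $r(r+1)$ team turns. Let $\tau_j$ denote its first $jr$ turns, so that $\tau_{r+1}$ is the whole transcript. Between $\tau_j$ and $\tau_{j+1}$, exactly one team is *silent*.

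### B.2 Sums of dense sets

The *deficiency* of a nonempty set $Y\subseteq\mathcal B$ is $\log(|\mathcal B|/|Y|)$. For a distribution $\gamma$ on $\mathbb Z^X$, let $\gamma_v$ be its translate by $v$.

**Lemma B.1.** *Let $Y_1,\dots,Y_{n^3}\subseteq\mathcal B$ have average deficiency at most $\sigma$. Let $\gamma$ be the law of a sum of independent uniform elements $y_i\in Y_i$. There is a matrix $\Theta\in\mathbb Z_Q^{\rho\times N}$ such that $d_{TV}(\gamma,\gamma_v)\le\eta$ for all $v\in\{-H,\dots,H\}^X$ with $\Theta v=0$.*

*Proof.* Write $e(\xi)=\exp(2\pi\sqrt{-1}\,\xi)$, and let $\|\xi\|$ be the distance from $\xi$ to the nearest integer. Let $\hat\gamma(\theta)=\sum_y\gamma(y)e(\theta\cdot y)$. Put $\omega=c\eta^2$ and $\delta=\frac\eta4(2n^3\Delta+1)^{-N}$, and define
$$\mathcal S=\{\theta\in[0,1)^X:|\hat\gamma(\theta)|\ge\delta\}.$$

*Few frequencies control $\mathcal S$.* Choose pairs $(\theta_l,v_l)\in\mathcal S\times\{-H,\dots,H\}^X$ for as long as possible, subject to
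$$\|\theta_l\cdot v_l\|>\omega,\qquad \|\theta_{l'}\cdot v_l\|\le\omega/(2\rho)\quad\text{for all } l'<l .$$
We claim that fewer than $\rho$ pairs are chosen. Suppose otherwise, and consider the first $\rho$.

Write $\mathbb E\,e(\theta_l\cdot y_i)=(1-\beta_{li})e(\alpha_{li})$, where $\beta_{li}\in[0,1]$. Since $\theta_l\in\mathcal S$, we have $\sum_i\beta_{li}\le\ln(1/\delta)$. The inequality $1-\cos2\pi\xi\ge8\|\xi\|^2$ and Markov's inequality give
$$\Pr\big[\|\theta_l\cdot y_i-\alpha_{li}\|\ge\omega/4\big]\le2\beta_{li}/\omega^2 .$$
Averaged over $i$, the probability that this happens for some $l\le\rho$ is at most $2\rho\ln(1/\delta)/(\omega^2n^3)$. This is below $1/5$, because $\rho\le n$ and $\ln(1/\delta)=O(n\log^2n)$.

So the probability is at most $1/2$ for more than half of the indices $i$. At least half of the indices have deficiency at most $2\sigma$. An index with both properties yields a set $Y\subseteq\mathcal B$ with $|Y|\ge2^{-2\sigma-1}|\mathcal B|$ and
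$$\|\theta_l\cdot(y-y')\|<\omega/2\qquad\text{for all } y,y'\in Y,\ l\le\rho .$$

The $2^\rho$ translates $Y+\sum_{l\in I}v_l$, for $I\subseteq[\rho]$, are disjoint. Indeed, let $l$ be the first index at which two subsets differ. Then the difference $v$ of their sums has $\|\theta_l\cdot v\|>\omega/2$. All these translates lie in the box of radius $\Delta+\rho H$, which has at most $2|\mathcal B|$ elements. Hence $\rho\le2\sigma+2$, a contradiction.

Let the rows of $\Theta$ be $\lfloor Q\theta_l\rfloor$, padded with zero rows. Suppose that $v\in\{-H,\dots,H\}^X$ and $\Theta v=0$. Then $\|\theta_l\cdot v\|\le NH/Q\le\omega/(2\rho)$ for every $l$. Since the sequence of pairs cannot be extended,
$$\|\theta\cdot v\|\le\omega\qquad\text{for all }\theta\in\mathcal S. \tag{3}$$

*From frequencies to total variation.* Let $\psi:\mathbb R/\mathbb Z\to[0,1]$ equal $1$ for $\|\xi\|\le\omega$, vanish for $\|\xi\|\ge2\omega$, and be linear in between. Expand
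$$(1-e(\xi))\psi(\xi)=\sum_{u\in\mathbb Z}F_u\,e(u\xi).$$
This function is $O(1)$-Lipschitz and is supported on a set of measure $4\omega$. By Parseval's identity, $\sum_u(1+u^2)|F_u|^2=O(\omega)$. By Cauchy–Schwarz, $\sum_u|F_u|=O(\sqrt\omega)\le\eta$.

The function $\gamma-\gamma_v-\sum_uF_u\gamma_{uv}$ has Fourier transform
$$\hat\gamma(\theta)\,(1-e(\theta\cdot v))\,(1-\psi(\theta\cdot v)).$$
This vanishes on $\mathcal S$ by (3), and has modulus at most $2\delta$ elsewhere. By Fourier inversion, the function itself is bounded pointwise by $2\delta$. The support of $\gamma-\gamma_v$ has at most $2(2n^3\Delta+1)^N$ elements. Summing over it gives $\|\gamma-\gamma_v\|_1\le\sum_u|F_u|+\eta\le2\eta$. ∎

### B.3 A silent team yields a linear sketch

Let $L_\tau(x)$ be the probability of a transcript prefix $\tau$ when the shares are drawn with sum $x$. The next lemma compares likelihoods of $\tau_{j+1}$ using a matrix that is already determined by $\tau_j$.

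**Lemma B.2.** *For $0\le j\le r$ there are matrices $\Theta=\Theta(\tau_j,a)\in\mathbb Z_Q^{\rho\times N}$, where $a\in[n^3]$, with the following property. Fix any $x\in\{0,\dots,H\}^X$. Generate $\tau=\tau_{j+1}$ from $x$, and draw $a$ uniformly. With probability at least $1-2\eta$,*
$$L_\tau(x')\ge(1-3\eta)L_\tau(x)\quad\text{for all }x'\in\{0,\dots,H\}^X\text{ with }\Theta x'=\Theta x. \tag{4}$$
*For $j=0$ all the matrices are zero.*

*Proof.* Let $\pi$ be the law of a sum of $t$ independent uniform elements of $\mathcal B$. Its one-dimensional marginal is symmetric and unimodal, with mass at least $1/(t(2\Delta+1))$ at $0$. Its masses at consecutive integers differ by at most $(2\Delta+1)^{-2}$. Since $NHt/\Delta\le\eta$, every $x\in\{0,\dots,H\}^X$ satisfies
$$(1-\eta)\pi(0)\le\pi(x)\le\pi(0),\qquad \log(1/\pi(x))\le n^2. \tag{5}$$

The inputs consistent with $\tau$ form a product $Y_1\times\dots\times Y_t$. Let $\alpha(\tau)$ be its density in $\mathcal B^t$. Let $\Gamma_\tau$ be the law of a sum of independent uniform elements of the $Y_i$. Then
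$$L_\tau(x)=\alpha(\tau)\,\Gamma_\tau(x)/\pi(x). \tag{6}$$

The sets $Y_i$ of the silent team are determined by $\tau_j$. Consider its $a$-th group, and let $\gamma$ be the law of the sum of independent uniform elements of that group's sets. If their average deficiency is at most $\sigma$, take $\Theta$ from Lemma B.1. Otherwise take $\Theta=0$. For $j=0$ these sets all equal $\mathcal B$. Then $d_{TV}(\gamma,\gamma_v)\le NH/\Delta\le\eta$ for all $v\in\{-H,\dots,H\}^X$, so we can take $\Theta=0$.

*The group usually has small deficiency.* The deficiencies of all players sum to $\log(1/\alpha(\tau))$. By (6), this is at most $\log(1/L_\tau(x))+\log(1/\pi(x))$. The transcript has at most $rst$ bits, so the expected sum is at most $rst+n^2\le(rs+1)t$. The expected average deficiency of our group is therefore at most $(r+1)(rs+1)=\eta\sigma$. It exceeds $\sigma$ with probability at most $\eta$.

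*Conditioning on the total barely affects the group.* Given $\tau$ and $x$, the law of the shares has relative entropy $\log(1/\Gamma_\tau(x))$ with respect to the uniform law on $\prod_iY_i$. By (6),
$$\mathbb E\log\frac1{\Gamma_\tau(x)}=\log\frac1{\pi(x)}-D_{KL}\big(L_\cdot(x)\,\|\,\alpha\big)\le n^2 .$$
Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. So the marginal on our random group has expected relative entropy at most $1/n\le\eta^3$. Apply Markov's and Pinsker's inequalities. Except with probability $\eta$, the conditional law of the group's sum is within total variation distance $\eta$ of $\gamma$.

*Comparing likelihoods.* Assume both of these events. Let $\gamma'$ be the law of the sum of independent uniform elements of all the other players' sets. The conditional law just considered is $\gamma(w)\phi(w)$, where $\phi(w)=\gamma'(x-w)/\Gamma_\tau(x)$. Hence $\sum_w\gamma(w)\min(1,\phi(w))\ge1-\eta$. For $v=x'-x$, Lemma B.1 gives
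$$\frac{\Gamma_\tau(x')}{\Gamma_\tau(x)}=\sum_w\gamma(w+v)\phi(w)\ge\sum_w\gamma(w+v)\min(1,\phi(w))\ge1-2\eta .$$
Together with (5) and (6), this proves (4). ∎

### B.4 Choosing the lists

Fix a matrix $\Theta\in\mathbb Z_Q^{\rho\times N}$, whose columns are indexed by points. A point is *spanned* by a sequence of points if its column is a combination of their columns with coefficients in $\{-1,0,1\}$. An entry of a sequence is *essential* if it is not spanned by the other entries. The columns of the essential entries have distinct subset sums. So any sequence has at most $\rho\log Q$ essential entries.

We apply these notions to the sequence of all level-$j$ entries, over all blocks. Let $e_g$ be the number of its essential entries that lie in block $g$. Then
$$\sum_ge_g\le\rho\log Q=\eta kK. \tag{7}$$

**Lemma B.3.** *For each $j\le r$ there is a list $\mathcal L_j$, as described in Section B.1, with the following property. Fix any $\Theta$, any block $g$, and any level-$j$ tuples for the other blocks. Draw $\kappa_{g,j}$ uniformly from $\mathcal L_j$, and draw an independent uniform point $z$ of block $g$. Then*
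$$\Pr[e_g\le K\text{ and }z\text{ is not spanned by the level-}j\text{ entries}]\le(K+2)/n_j .$$

*Proof.* First let $\kappa_{g,j}$ be uniform in $\mathbb Z_{N_0}^{n_j}$, and append $z$ to it. In the event above, $z$ is essential in the extended sequence. Moreover, block $g$ then has at most $K+1$ essential entries, since appending an entry cannot make an old entry essential. The $n_j+1$ entries of block $g$ are exchangeable. So the event has probability at most $(K+1)/(n_j+1)$.

Now let $\mathcal L_j$ consist of $n^6$ independent uniform tuples, each with its $N_0$ translates obtained by adding a constant to all entries. The translates make each entry of a random member exactly uniform.

Fix $\Theta$, $g$ and the other tuples. The probability in the lemma is then an average of $n^6$ independent $[0,1]$-valued variables, each of mean at most $(K+1)/n_j$. It exceeds this bound by $1/n\le1/n_j$ with probability at most $e^{-2n^4}$. There are at most $Q^{n^2}n^{n+1}\le2^{n^3}$ choices to fix, so a union bound completes the proof. ∎

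The lists depend only on the parameters, and not on the algorithm.

### B.5 One level per pass

For a block $g$, define *hybrid $(g,j)$* by changing the true distribution as follows. We draw $\kappa$ as before, but give multiplicity zero to the entries of block $g$ at levels $j,\dots,r+1$. In this hybrid, those entries are independent of the transcript and of the rest of $\kappa$ taken together.

Let $\delta_j(g)$ be the total variation distance between the laws of $(\kappa,\tau_j)$ under the true distribution and under hybrid $(g,j)$. Let $\delta_j$ be its average over $g$.

**Lemma B.4.** *We have $\delta_{r+1}\le0.08$.*

*Proof.* By Lemma B.2 with $j=0$, the laws of $\tau_1$ generated from any two vectors $x,x'$ are within distance $5\eta$. So $\delta_1\le5\eta$. It remains to show that $\delta_{j+1}\le\delta_j+8\eta$ for $1\le j\le r$.

Sample from the true distribution and draw $a$ uniformly. Put $\tau=\tau_{j+1}$ and $\Theta=\Theta(\tau_j,a)$. Call the entries of block $g$ at levels above $j$ *late*. There are at most $2n_j/b\le n$ of them. The outcome is *good for $g$* if the following four conditions hold.

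1. Inequality (4) holds.
2. We have $e_g\le K$.
3. Every late entry is spanned by the level-$j$ entries.
4. Every level-$j$ multiplicity, in every block, lies in $(nH_{j+1},\,H_j-nH_{j+1}]$.

Condition 1 fails with probability at most $2\eta$. By (7), condition 2 fails for at most an $\eta$ fraction of the blocks. Condition 4 fails with probability at most $n\cdot2nH_{j+1}/H_j\le\eta$.

Consider the event that condition 2 holds and condition 3 fails. It depends only on $(\kappa,\tau_j,a)$. In hybrid $(g,j)$, the tuples $\kappa_{g,j},\dots,\kappa_{g,r+1}$ are independent of $\Theta$ and the other blocks. Each late entry is uniform in block $g$. By Lemma B.3, a union bound and (1), the event has probability at most $2(K+2)/b\le\eta$ in that hybrid. Its true probability is thus at most $\eta+\delta_j(g)$.

Altogether, on average over $g$, the outcome fails to be good with probability at most $\delta_j+5\eta$.

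We now compare with hybrid $(g,j+1)$. Fix $g,\kappa,a$ and a value of $\tau$ for which condition 3 holds. Also fix all multiplicities except the vector $\xi$ of those at level $j$. By condition 3, there is an integer vector $u$, indexed by the level-$j$ entries, with two properties:

- It satisfies $\|u\|_\infty\le nH_{j+1}$.
- Replacing $\xi$ by $\xi+u$ and setting the late multiplicities to zero turns $x$ into a vector $x'$ with $\Theta x'=\Theta x$.

The vector $u$ does not depend on $\xi$, so the map $\xi\mapsto\xi+u$ is injective. By condition 4, it sends every good $\xi$ to a valid vector of multiplicities, which has the same probability. By condition 1, $L_\tau(x')\ge(1-3\eta)L_\tau(x)$. Sum over the good $\xi$, and average over the other multiplicities and over $a$. This gives
$$\Pr_{\text{hybrid }(g,j+1)}[\kappa,\tau]\ \ge\ (1-3\eta)\Pr_{\text{true}}[\kappa,\tau,\text{ good for }g].$$
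Hence $\delta_{j+1}(g)\le3\eta+\Pr[\text{not good for }g]$. Averaging over $g$ gives $\delta_{j+1}\le\delta_j+8\eta$. ∎

### B.6 Proof of Theorem 5.2

A fixed item is a copy of a point of $\kappa$ with probability at most $2b^r/N_0=2\cdot10^{-5}$. So with probability $0.99$, at most $1\%$ of the elephants are such copies, and then $\widetilde{err}(f_\kappa)\le0.01$. With probability at least $0.64$ this holds and the algorithm succeeds. In that case
$$\widetilde{err}(h)\le0.01+0.05+0.004<0.07 .$$

This has two consequences. First, $\bar h$ has mean at least $0.93$ on $E$. By (2), its mean $\varphi$ over all items is at least $0.9$. Second, the $kb$ copies of $z_1,\dots,z_k$ lie in the support, and at most $1\%$ of them are elephants. So $\bar h$ has mean at most $0.08$ on them.

Let $\bar h(z)$ denote the mean of $\bar h$ over the copies of a point $z$. Let $\varphi_g$ be the mean of $\bar h(z)$ over block $g$. Define
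$$\Psi_g=\mathbf 1[\varphi\ge0.9]\,(1-\bar h(z_g)),\qquad \Psi'_g=\mathbf 1[\varphi\ge0.9]\,(1-\varphi_g).$$
Both are $[0,1]$-valued functions of $(\kappa,\tau_{r+1})$. We have just shown that, under the true distribution,
$$\frac1k\sum_g\mathbb E\,\Psi_g\ge0.64\cdot0.92>0.5 .$$

In hybrid $(g,r+1)$, the point $z_g$ is uniform and independent of $h$. So $\Psi_g$ and $\Psi'_g$ have equal expectations there. Under the true distribution it follows that $\mathbb E\,\Psi_g\le\mathbb E\,\Psi'_g+2\delta_{r+1}(g)$. But
$$\frac1k\sum_g\Psi'_g=\mathbf 1[\varphi\ge0.9]\,(1-\varphi)\le0.1 .$$
By Lemma B.4, $\frac1k\sum_g\mathbb E\,\Psi_g\le0.26$, a contradiction.

Hence every algorithm uses more than $s$ bits. Since $k=\Omega(d/(r\log n))$ and $b=\Omega((n/d)^{1/(r+1)})$, the theorem follows. ∎
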